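# Hierarchy and the Smallest Cue for Pattern Recovery in Directed Sparse Hopfield Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** A directed neural network with a hierarchy can be steered from its lowest levels. Simulations by Rodgers, Tiňo and Johnson showed this for Hopfield-like networks with a cue on 20% of the neurons, within a window of trophic incoherence. We determine how large the cue has to be. For their network ensemble, at every trophic incoherence $0<F<1$ and with a number of Hebbian patterns proportional to the mean degree $k$, we prove that a cue on $O(\sqrt N)$ of the $N$ neurons recovers a pattern to any prescribed accuracy. The other neurons may start in any state, and the recovery is permanent. The order $\sqrt N$ is optimal, and we find the exact number of layers needed to switch between two memories. A modified generator with the same incoherence needs only $O(k)$ cue neurons and $O(\log N)$ steps. The main tool is a weighted energy which contracts geometrically although the couplings are asymmetric.

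## I. Introduction

An animal receives information through a small part of its nervous system, yet a stimulus can change the state of the whole. Standard models of associative memory lack this property. A dense Hopfield network sitting in one memory moves to another only if about half of its neurons are reset.

Rodgers, Tiňo and Johnson [1] found that hierarchy removes this obstacle. They generated directed networks of 500 neurons and presented patterns to the 20% with lowest trophic level. Recovery was best at intermediate incoherence and varied greatly between sparse networks. After tuning, their sparse networks consistently reached an overlap of about 0.6. For majority dynamics they later found that 5% of the nodes can suffice when the network is coherent [2]. These results are numerical, and leave open how the necessary cue depends on size and incoherence.

Existing theory treats other settings. Rigorous results on sparse Hopfield networks concern undirected graphs and initial states which already agree with a pattern on most neurons [3,4]. Solvable directed models have no hierarchy [5] or no feedback between layers [6,7]. Small seeds can take over specially constructed graphs under majority dynamics [8], and can launch waves in spatially coupled systems [9,10]. Fronts in hierarchical networks with feedback have been analysed for one scalar population per layer [11].

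Here we solve the problem for large networks from the ensemble of Ref. [1]. A bounded number of layers, forming a fraction $O(N^{-1/2})$ of the network, controls the outcome at every $F<1$. The difficulty is that the dynamics has no monotonicity. A moving front must overwrite spurious mixtures of many patterns, across order $\sqrt N$ layers, without accumulating errors.

Our proof uses the two-step energy of parallel threshold dynamics [12], an exponential weight in a moving frame as in the theory of bistable fronts [13], and a comparison with a shifted profile as in threshold saturation [14]. The new observation is that for this ensemble they combine into an exact contraction, whatever the number of patterns.

## II. Quantifying Hierarchy with Trophic Analysis

Let $A_{ij}=1$ if there is an edge $i\to j$, and $A_{ij}=0$ otherwise. Following Ref. [15], the trophic incoherence is

$$F=\min_{h}\frac{\sum_{ij}A_{ij}(h_j-h_i-1)^2}{\sum_{ij}A_{ij}},\tag{1}$$

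and the minimiser $h$ gives the trophic levels. We set the lowest level in each weakly connected component to zero. Perfectly layered networks have $F=0$, and networks with no overall direction have $F=1$.

## III. Hopfield-Like Networks

The neurons have states $s_i=\pm1$ and are updated in parallel at zero temperature,

$$s_i(t+1)=\operatorname{sgn}\sum_jA_{ji}w_{ji}s_j(t),\tag{2}$$

with ties broken arbitrarily. The patterns $\xi^1,\dots,\xi^P$ have independent uniform entries $\pm1$, independent of the graph. We write $\xi_i=(\xi_i^1,\dots,\xi_i^P)$. The overlap with pattern $a$ is $N^{-1}\sum_i\xi^a_is_i$. A cue only sets the initial state, and no neuron is clamped.

### A. Training

Our default is Hebb's rule, $w_{ji}=\xi_i\cdot\xi_j$. We also treat the iterative rule [16] used in Ref. [1]. This starts from zero weights and sweeps through the patterns. Whenever $\xi_i^\mu\sum_jA_{ji}w_{ji}\xi_j^\mu<1$, it adds $\xi_i^\mu\xi_j^\mu/N$ to each incoming weight $w_{ji}$. It stops at convergence or after a prescribed number of sweeps.

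## IV. Network Generation

Fix a generation temperature $T>0$ and put

$$g(x)=e^{-x^2/2T},\qquad\theta=\sum_{x\in\mathbb Z}g(x),\qquad K(x)=\frac{g(x-1)}{\theta}.$$

The distribution $K$ on $\mathbb Z$ has mean 1 and variance $\sigma^2=\theta^{-1}\sum_xx^2g(x)$.

The neurons are divided into layers $V_0,V_1,\dots$ of sizes $n_0,n_1,\dots$. For distinct $j\in V_r$ and $i\in V_l$, the edge $j\to i$ is added independently with probability $\lambda_l\,g(l-r-1)$. The typical in-degree in layer $l$ is then $k_l=\theta\lambda_ln_l$. Asymptotically, a fraction $(1-1/\theta)/2$ of the edges fail to point upwards, and this approaches one half for large $T$. We take $N\to\infty$ with

$$(\log N)^2\ll k\ll\sqrt N$$

and consider two ensembles.

**Preferential preying networks.** This is the generator of Ref. [1], based on Ref. [17]. Each neuron first receives one edge from a uniformly chosen other neuron. Every component of this skeleton is a cycle with trees attached. By Eq. (1), the trophic level of a neuron in the skeleton is its distance from the cycle, and this defines the layers. We take $\lambda_l=\lambda$ such that the expected number of added edges is $kN$. Ref. [1] fixes the exact number of edges instead.

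**Funnel networks.** For a small constant $\beta>0$, we take

$$n_l=\min\{\lceil k(1+\beta/2)^l\rceil,\ \lceil N/\log N\rceil\},\qquad\lambda_l=\frac{k}{\theta n_l}.$$

The last layer is truncated so that there are $N$ neurons. There is no skeleton.

We call layers $0,\dots,L$ *$\beta$-regular* if, throughout this range,

$$|n_{l+1}/n_l-1|\le\beta,\qquad P\le\beta k_l,\qquad(\log N)^2\le k_l\le n_l.$$

When $P\le\beta k$, the complete layers of a funnel are $\beta$-regular, and there are $O(\log N)$ of them. Appendix A proves the counterpart for the first ensemble.

**Lemma 1.** *In a preferential preying network, $\Pr(n_0>x\sqrt N)\to e^{-x^2/2}$. The quantities $\max_ln_l/\sqrt N$, $\lambda\sqrt N/k$ and $k/(\lambda\sqrt N)$ are bounded in probability. For each $\varepsilon>0$ there is $C$ such that, for large $N$ and with probability at least $1-\varepsilon$, some $L\le C\sqrt N$ has the following properties:*

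- *At most $\varepsilon N$ neurons lie above layer $L$.*
- *For $l\le L$, both $n_l/\sqrt N$ and $k_l/k$ lie in $[1/C,C]$.*
- *For $l<L$, $|n_{l+1}/n_l-1|\le N^{-1/8}$.*

On this event the layers $0,\dots,L$ are $\beta$-regular whenever $P\le\beta k/C$ and $N$ is large.

## V. Results

### A. Recovery from the Lowest Layers

Given an accuracy $\varepsilon$, we say that the network *recovers* $\xi^a$ if its overlap with $\xi^a$ is at least $1-\varepsilon$ at every time $t\ge t_*$. Here $t_*=C\sqrt N$ for preferential preying networks and $t_*=C\log N$ for funnels.

**Theorem 1.** *For every $T>0$ there are $D$ and $\delta_*>0$ with the following property. For each $\varepsilon>0$ there are $\alpha,\beta,C>0$ such that, if $P\le\alpha k$ and $N$ is large, then with probability at least $1-\varepsilon$:*

*For every pattern $a$, the network recovers $\xi^a$ from every initial state which differs from $\xi^a$ on at most a fraction $\delta_*$ of each of the first $D$ layers.*

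*These layers contain at most $C\sqrt N$ neurons in a preferential preying network, and at most $2Dk$ in a funnel.*

The remaining neurons can be set by an adversary who knows the graph and all the patterns. In a funnel with $k=(\log N)^3$, a polylogarithmic cue therefore controls the whole network.

### B. Comparison of Low, High and Random Cues

For the switching task of Ref. [1], let the network start in $\xi^a$ on a cue set $S$ and in $\xi^b$ elsewhere, with $a\ne b$. Define

$$G(d)=\sum_{x\ge d}e^{-x^2/2T},\qquad d_c(T)=\min\{d\ge1:G(d)<1\}.\tag{3}$$

**Theorem 2.** *Fix $T$, $\varepsilon$ and the parameter $d$ or $q$ below. For suitable $\alpha,\beta,C>0$, for $P\le\alpha k$ and for large $N$, each statement holds with probability at least $1-\varepsilon$ in both ensembles.*

1. *If $S$ is the first $d\ge d_c$ layers, the network recovers $\xi^a$.*
2. *If $S$ is the first $d<d_c$ layers, and $T$ is outside a fixed countable set, it recovers $\xi^b$.*
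3. *If $S$ is any set chosen independently of the patterns with $|S|\le qn_0$ and $q<1/2$, it recovers $\xi^b$.*
4. *If $S$ contains each neuron independently with probability $q$, it recovers $\xi^a$ for $q>1/2$ and $\xi^b$ for $q<1/2$.*

*Theorems 1 and 2 also hold for the iterative rule when $P^3\log N=o(k)$.*

Exchanging $a$ and $b$ in part 1 shows that a cue on all neurons *except* the first $d_c$ layers fails. In a preferential preying network, the necessary cue thus has size $\Theta(\sqrt N)$ at the bottom, about $N/2$ at random, and $N-O(\sqrt N)$ at the top. Part 3 shows that no placement independent of the patterns improves the order $\sqrt N$.

The critical cue contains $(1+o(1))d_cn_0$ neurons. By Lemma 1, its size divided by $d_c\sqrt N$ has a Rayleigh limit, so it remains random however large the network is.

### C. Trophic Structure of the Generated Networks

The layers are defined during generation, whereas Ref. [1] selects neurons by the trophic levels of the finished graph. The next result, proved in Appendix D, connects the two.

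**Theorem 3.** *In both ensembles, $F\to\sigma^2/(1+\sigma^2)$ in probability. In a preferential preying network, for any fixed $\phi>0$ and $D$, the $\lceil\phi N\rceil$ neurons of lowest trophic level include the first $D$ layers with probability tending to one.*

Since $\sigma^2$ takes every positive value, every $F\in(0,1)$ occurs. With Theorem 1, it follows that the 20% of Ref. [1] can be replaced by any positive fraction, at any such $F$. For $T\ge1$, $\sigma^2$ is very close to $T$, so Theorem 3 also justifies the approximation $F\approx T/(1+T)$ proposed in Ref. [2].

By Eq. (3), one layer suffices for switching when $\theta<3$, that is, for $T$ below about $1.43$ or $F$ below about $0.59$. For large $T$, comparison with an integral gives $G(\lceil\sqrt{uT\log T}\rceil)=T^{(1-u)/2+o(1)}$ for fixed $u>0$. Hence

$$d_c\sim\sqrt{T\log T}\sim\sqrt{\frac{\log[1/(1-F)]}{1-F}}\qquad(F\to1).$$

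### D. Dynamics of the Layer Overlaps

We now prove Theorems 1 and 2. Let $\zeta$ be uniform on $\{\pm1\}^P$, and let $\mathbf e_a$ be the unit vectors of $\mathbb R^P$. Define

$$\Phi(x)=\mathbb E|\zeta\cdot x|,\qquad\mathcal B=\{\mathbb E[\zeta f(\zeta)]:|f|\le1\}.$$

The set $\mathcal B$ is compact and convex, lies in the unit ball, and satisfies $\max_{m\in\mathcal B}m\cdot x=\Phi(x)$. We will use $\mathbb E(\zeta\cdot x)^4\le3\|x\|^4$, which by Hölder's inequality also gives $\Phi(x)\ge\|x\|/\sqrt3$.

An *$\eta$-orbit up to layer $M$* is an array $m_l^t\in\mathcal B$, for $l,t\ge0$, such that

$$m_l^{t+1}\cdot x_l^t\ge\Phi(x_l^t)-\eta_l,\qquad x_l^t=\sum_{r\ge0}K(l-r)\,m_r^t.\tag{4}$$

Here $\eta_l=\eta$ for $l\le M$, and $\eta_l=2$ for $l>M$. The layers above $M$ are therefore unconstrained.

Write $\hat m_l(s)=n_l^{-1}\sum_{i\in V_l}\xi_is_i$ for the vector of overlaps in layer $l$. The following reduction is proved in Appendices B and C.

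**Lemma 2.** *Suppose that layers $0,\dots,L$ are $\beta$-regular, with $\beta$ small. There are $\kappa,\eta=O(\beta^{1/4})$ and $R=O(\sqrt{\log N})$ such that the following holds with probability $1-o(1)$. For every trajectory of Eq. (2), the array*

$$m_l^t=\frac{\hat m_l(s(t))}{1+\kappa}\quad(l\le L),\qquad m_l^t=0\quad(l>L)$$

*is an $\eta$-orbit up to layer $M=L-R$.*

The rest of the argument is deterministic, and its constants do not depend on $P$.

**Lemma 3.** *Let $m,m'\in\mathcal B$, $\Delta=1-m\cdot\mathbf e_a$, $\Delta'=1-m'\cdot\mathbf e_a$ and $\delta_0=1/2000$.*

*(a) We have $\|m-\mathbf e_a\|^2\le2\Delta$ and $0\le1-m\cdot m'\le2(\Delta+\Delta')$.*

*(b) If $\Delta'\le\delta_0$ and $1-m\cdot m'\le\delta_0$, then $\Delta\le2(1-m\cdot m')$.*

*(c) If $x=p\,\mathbf e_a+p'\mathbf e_b+w$ with $p-|p'|\ge c>0$, and $m\cdot x\ge\Phi(x)-\eta$, then $\Delta\le2\eta/c+96\|w\|^4/c^4$.*

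*Proof.* Part (a) follows from $\|m\|,\|m'\|\le1$ and the identity

$$1-m\cdot m'=\Delta+\Delta'-(m-\mathbf e_a)\cdot(m'-\mathbf e_a).\tag{5}$$

For (b), write $m=\mathbb E[\zeta f]$, so that $\mathbb E|f-\zeta^a|=\Delta$. For a unit vector $y\perp\mathbf e_a$, Hölder's inequality gives

$$m\cdot y=\mathbb E[(f-\zeta^a)\,\zeta\cdot y]\le(2^{1/3}\Delta)^{3/4}3^{1/4}\le2\Delta^{3/4}.$$

The same bound holds for $m'$. With $u=\Delta+\Delta'$, the right side of Eq. (5) is thus at least $u-u^2-2u^{3/2}$. Since $\|m-m'\|^2\le2\delta_0$, we have $u\le2\delta_0+\sqrt{2\delta_0}<1/25$. Hence $1-m\cdot m'\ge u/2$.

For (c), we have $\zeta^a(\zeta\cdot x)\ge c/2$ outside an event of probability at most $48\|w\|^4/c^4$. The quantity $|\zeta\cdot x|-f\,\zeta\cdot x$ is nonnegative, and off that event it is at least $\frac c2(1-f\zeta^a)$. Taking expectations gives $\eta\ge\frac c2(\Delta-96\|w\|^4/c^4)$. ∎

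**Fronts.** The *front at $d$* is the profile $z^{(d)}$ with $z_l^{(d)}=\mathbf e_a$ for $l<d$ and $z_l^{(d)}=\mathbf e_b$ for $l\ge d$. Layer $l$ receives the two patterns with weights

$$K_l^-=\sum_{0\le r<d}K(l-r),\qquad K_l^+=\sum_{r\ge d}K(l-r).$$

The dependence of $K(l-r)$ on $l$ and $r$ jointly is through the factor $e^{lr/T}$. So for $d\ge1$ the ratio $K_l^-/K_l^+$ is strictly decreasing in $l$. Direct summation gives

$$\theta(K_d^--K_d^+)=1-G(d),\qquad\theta(K_l^+-K_l^-)\ge1\quad(l>d).\tag{6}$$

Suppose there is no tie $K_l^-=K_l^+$. The layers with $K_l^->K_l^+$ are then the first $d'$, for some $d'$, and we say that $d$ *maps to* $d'$. The margins $|K_l^--K_l^+|$ are bounded below uniformly in $l$. The front $d=0$ maps to itself, with margin at least $K(0)$.

Apply Lemma 3(c) with $w=\sum_rK(l-r)(m_r^t-z_r^{(d)})$. By Lemma 3(a) and Jensen's inequality, every $\eta$-orbit satisfies

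$$1-m_l^{t+1}\cdot z_l^{(d')}\le C\Big[\sum_{r\ge0}K(l-r)\big(1-m_r^t\cdot z_r^{(d)}\big)^2+\eta_l\Big],\tag{7}$$

where $C$ depends only on $T$ and $d$. This controls small errors. The next proposition handles the large ones.

**Proposition 4.** *Let $d\ge0$ map to itself without ties, and put $\Delta_l^t=1-m_l^t\cdot z_l^{(d)}$. There are $D$ and $\delta>0$, depending only on $T$ and $d$, with the following property. For each $\varepsilon>0$ there are $\eta>0$ and $C_\varepsilon$ such that every $\eta$-orbit up to a layer $M\ge D$, with $\Delta_l^0\le\delta^2$ for $l<D$, satisfies*

$$\Delta_l^t\le\varepsilon\qquad\text{for all }t\text{ and all }l\le\min(t/4,M)-C_\varepsilon.$$

*Proof.* Constants $C$ depend only on $T$ and $d$. We use repeatedly that $K$ has all exponential moments.

*Step 1: the energy.* For $t\ge1$ and real $y\ge1$, define

$$E^t_{lr}=1-m_l^t\cdot m_r^{t-1}\ge0,\qquad H^t(y)=\sum_{l\ge y}\sum_{r\ge0}e^{-(l-y)/T}K(l-r)E^t_{lr}.$$

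Since $m_{l-1}^{t-1}\in\mathcal B$, Eq. (4) gives $m_l^{t+1}\cdot x_l^t\ge m_{l-1}^{t-1}\cdot x_l^t-\eta_l$. Equivalently,

$$\sum_rK(l-r)E^{t+1}_{lr}\le\sum_rK(l-r)E^t_{r,l-1}+\eta_l.$$

The Gaussian kernel obeys the identity

$$e^{-l/T}K(l-r)=e^{-1/(2T)}\,e^{-r/T}K\big(r-(l-1)\big).\tag{8}$$

Multiply the previous inequality by $e^{-(l-y)/T}$ and sum over $l\ge y$. By Eq. (8), the terms with $r\ge y$ contribute at most $e^{-1/(2T)}H^t(y)$. Raising $y$ by at most $1/4$ multiplies $H^{t+1}$ by at most $e^{1/(4T)}$. Therefore, for $y\le y'\le y+1/4$ and $y\le M$,

$$H^{t+1}(y')\le e^{-1/(4T)}H^t(y)+C\big[W^t(y)+\eta+e^{-(M-y)/T}\big],\tag{9}$$

where the boundary term is

$$W^t(y)=\sum_{0\le r<y\le l}K(l-r)E^t_{r,l-1}.$$

*Step 2: the moving frame.* Take $\delta<\delta_0$ small and $\eta\le\delta^2$. Choose an integer $y_0>d$ with $e^{-(y_0-d)/T}\le\delta^2$. Put

$$D=2y_0,\qquad y_t=\min(y_0+t/4,\ M-y_0),\qquad\psi_t(l)=\max\big(1,e^{(l-y_t)/T}\big).$$

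These choices give $\eta_l\le2\delta^2\psi_t(l)$ and $\Delta_l^0\le2\delta^2\psi_0(l)$ for all $l$. We prove by induction that

- $(\mathrm I_t)$: $\min(\Delta_l^t,\delta_0)\le\delta\psi_t(l)$ for all $l$;
- $(\mathrm{II}_t)$: $\Delta_l^t\le C\delta^2\psi_t(l)^2$ for all $l$;
- $(\mathrm{III}_t)$: $H^t(y_t)\le\delta/(2\theta)$, for $t\ge1$.

The first two hold at $t=0$.

*Step 3: proof of $(\mathrm{II}_{t+1})$.* Since $\Delta_r^t\le2$, claim $(\mathrm I_t)$ gives

$$\Delta_r^t\le(2/\delta_0)\,\delta\,\psi_t(l)\,e^{|l-r|/T}.$$

Insert this in Eq. (7) and use $\psi_t\le e^{1/(4T)}\psi_{t+1}$. The resulting constant does not depend on $t$.

*Step 4: proof of $(\mathrm{III}_{t+1})$.* For $t=0$, Lemma 3(a) gives $E^1_{lr}\le2(\Delta_l^1+\Delta_r^0)+2\cdot\mathbf 1_{r<d}$ when $l\ge y_1$. Bound $\Delta_l^1$ by Eq. (7), and use $\Delta_r^0\le\delta^2+2\cdot\mathbf 1_{r\ge D}$. Summing gives

$$H^1(y_1)\le C\big[\delta^2+e^{-(D-y_1)/T}+e^{-(M-y_1)/T}+e^{-(y_0-d)/T}\big]\le C\delta^2.$$

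For $t\ge1$ and $r<y_t\le l$, Lemma 3(a) with $(\mathrm{II}_t)$ and $(\mathrm{II}_{t-1})$ gives

$$E^t_{r,l-1}\le C\delta^2e^{2(l-y_t)/T}+2\cdot\mathbf 1_{r<d}.$$

Hence $W^t(y_t)\le C\delta^2$. Equation (9) and $(\mathrm{III}_t)$ then give

$$H^{t+1}(y_{t+1})\le e^{-1/(4T)}\frac{\delta}{2\theta}+C\delta^2.$$

In both cases the bound is at most $\delta/(2\theta)$ for small $\delta$.

*Step 5: proof of $(\mathrm I_{t+1})$.* For $l<y_{t+1}$ this follows from $(\mathrm{II}_{t+1})$, as $C\delta^2\le\delta$. For $l\ge y_{t+1}$ we may assume $\delta\psi_{t+1}(l)<\delta_0$, since otherwise there is nothing to prove.

Keep only the term $(l,l-1)$ in $(\mathrm{III}_{t+1})$. As $K(1)=1/\theta$, this gives $E^{t+1}_{l,l-1}\le\delta\psi_{t+1}(l)/2$. Also $\psi_t(l-1)\le\psi_{t+1}(l)$, so $(\mathrm I_t)$ gives $\Delta_{l-1}^t<\delta_0$. Both errors are measured from $\mathbf e_b$, because $l-1\ge d$. Lemma 3(b) now gives $\Delta_l^{t+1}\le\delta\psi_{t+1}(l)$, which closes the induction.

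*Step 6: accuracy.* We have shown that $\Delta_l^t\le\delta$ for all $l\le y_t$. Assume $\varepsilon\le\delta$, and choose $\eta$ and the tail of $K$ beyond a distance $R_\varepsilon$ to be small compared with $\varepsilon$. By Eq. (7), a bound $u\le\delta$ on the layers up to $y\le M$ becomes, one step later, a bound $u/2+\varepsilon/4$ on the layers up to $y-R_\varepsilon$. Repeating this $\lceil\log_2(2/\varepsilon)\rceil$ times proves the claim. ∎

*Proof of Theorem 1.* Use Proposition 4 with $d=0$, taking its pattern $b$ to be the one presented. Set $\delta_*=\delta^2/4$. Given $\varepsilon$, choose $\eta$ from the proposition, then $\beta$ from Lemma 2 with $\kappa\le\delta^2/2$, and then $\alpha$ so that the layers are $\beta$-regular.

The initial errors on the first $D$ layers are at most $2\delta_*+\kappa\le\delta^2$. So for $t\ge4L$, every layer up to $L-R-C_\varepsilon$ has overlap at least $1-\varepsilon$. The remaining layers contain at most $(\varepsilon+o(1))N$ neurons. Rescaling $\varepsilon$ finishes the proof. The event in Lemma 2 covers all patterns and initial states at once. ∎

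*Proof of Theorem 2.* By Eq. (7), an orbit follows any finite sequence of fronts without ties, to any accuracy and on any fixed number of layers, provided $\beta$ is small enough.

For part 1, let $d\ge d_c$. By Eq. (6) and the monotonicity of $K_l^-/K_l^+$, there are no ties and $d$ maps to $d+1$. After $D$ steps the first $D$ layers are close to $\xi^a$, and Theorem 1 applies.

For part 2, each difference $\theta(K_l^--K_l^+)$ is analytic in $T>0$ and tends to $-\infty$ as $T\to\infty$. Ties therefore occur for only countably many $T$. For any other $T$, Eq. (6) shows that $d<d_c$ maps to some $d'\le d$. Within $d$ steps we reach a front which maps to itself. Proposition 4 then keeps all but a fraction $O(\varepsilon)$ of the neurons in $\xi^b$.

For parts 3 and 4, let $q_l=|S\cap V_l|/n_l$. Since $S$ is independent of the patterns,

$$\hat m_l(s(0))=q_l\mathbf e_a+(1-q_l)\mathbf e_b+w_l,\qquad\mathbb E\|w_l\|^2\le P/n_l\le\beta.$$

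If $q<1/2$, then $q_l\le q'<1/2$ on any fixed number of layers, for small $\beta$ and with high probability. For $l<D$, the vector $x_l^0$ then favours $\mathbf e_b$ by a margin of at least $(1-2q')K(0)/2$. By Markov's inequality its remainder $w$ is arbitrarily small with probability close to one. Lemma 3(c) puts the first $D$ layers close to $\xi^b$ after one step, and Theorem 1 applies. The case $q>1/2$ is symmetric. ∎

### E. Limits to Improving the Network Structure

The funnel reduces the cue from order $\sqrt N$ to order $k$. No architecture with in-degrees of order $k$ can improve this order at the loads below.

**Proposition 5.** *Take any directed graph without self-loops and with minimum in-degree $k'$, with Hebbian weights and $2\le P\le\varepsilon^2k'/\log N$. Let $S$ be independent of the patterns, with $|S|\le(1/2-\varepsilon)k'$. With probability at least $1-2/N$, the network returns to $\xi^b$ in one step and stays there.*

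*Proof.* Condition on $\xi_i$, and let $d_i$ be the in-degree of $i$. In $\xi_i^b\sum_jA_{ji}w_{ji}s_j$, each in-neighbour contributes one term from the pattern it displays. These terms total at least $d_i-2|S|\ge2\varepsilon d_i$. The other terms are $(P-1)d_i$ independent signs. By Hoeffding's inequality, neuron $i$ errs with probability at most $e^{-2\varepsilon^2d_i/P}\le N^{-2}$. Sum over $i$, and repeat with $S$ empty. ∎

## VI. Discussion and Conclusion

In large preferential preying networks, the recovered memory is decided by a bounded number of layers at every trophic incoherence below one. Feedback increases the necessary depth, according to Eq. (3), but never prevents control. Narrowing the base of the network reduces the cue to the order of one neuron's in-degree while leaving $F$ unchanged.

This suggests a reading of the simulations in Ref. [1]. At $N=500$, a cue of 20% covers only a few layers, so it should fail once $d_c$ exceeds that depth. The random width of the lowest layers should also produce scatter between networks of equal incoherence. This is an interpretation, as our theorems are asymptotic and give no guarantee at that size.

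The admissible load $\alpha$ is a small constant which we have not optimised. For the iterative rule we require the smaller load $P^3\log N=o(k)$. The exact threshold refers to the generator's layers, with each skeleton component starting at level zero. The largest possible load, bounded degrees, and kernels without the identity (8) remain open.

## Appendix A: Sizes of the Layers

We prove Lemma 1. The link between random mappings and branching processes used here is classical [18].

Let $!z$ be the number of derangements of $z$ objects. By Cayley's forest formula, $\binom Nz\,(!z)\,zN^{N-z-1}$ of the $(N-1)^N$ skeletons have $n_0=z$. For $z$ of order $\sqrt N$, this gives $\Pr(n_0=z)\sim(z/N)e^{-z^2/2N}$, which is the Rayleigh law.

Given $n_0$, the probability of the remaining sizes is proportional to $\prod_{l\ge1}n_{l-1}^{n_l}/n_l!$. They are thus the generations of a Poisson(1) branching process conditioned on total size $N$. Without conditioning, $z$ ancestors give total size $n$ with probability [19]

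$$Q(z,n)=\frac zn\,\frac{e^{-n}n^{n-z}}{(n-z)!}\le zn^{-3/2}e^{-z(z-1)/2n}.$$

In particular $Q(z,n)\le C/z^2$. Restrict $n_0/\sqrt N$ to a compact subset of $(0,\infty)$, at an arbitrarily small cost in probability. Stirling's formula then gives $Q(n_0,N)\ge c/N$. We obtain three estimates for the conditioned process.

1. Stop at the first generation larger than $u\sqrt N$. The Markov property and $Q\le C/z^2$ show that such a generation exists with probability at most $C/u^2$.
2. Stop at the first generation smaller than $\delta\sqrt N$, and call it $L+1$. The probability that at least $\varepsilon N$ neurons lie above layer $L$ is at most $(N/c)\,\delta\sqrt N(\varepsilon N)^{-3/2}=\delta/(c\varepsilon^{3/2})$. Clearly $L\le\sqrt N/\delta$.
3. A generation of size at least $\delta\sqrt N$ changes by a relative amount exceeding $N^{-1/8}$ with unconditioned probability at most $2e^{-\delta N^{1/4}/3}$. This remains negligible after summing over generations and dividing by $c/N$.

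Finally, $kN/\lambda$ is the sum of $g(l-r-1)$ over ordered pairs of distinct neurons. It lies between $\sum_ln_ln_{l-1}$ and $\theta N\max_ln_l$. Both bounds are of order $N^{3/2}$ by estimates 1 and 2. Hence $\lambda$ is of order $k/\sqrt N$, and $k_l$ is of order $k$ for $l\le L$. ∎

## Appendix B: From Neurons to Layers

We prove Lemma 2 for Hebb's rule, conditioning on the layers and the skeleton. Take $\beta\le1/2$, so that $n_r/n_l\le2^{|l-r|}$ for $l,r\le L$.

**Patterns.** Let $\Xi_l$ be the matrix with rows $\xi_i$, $i\in V_l$. With probability $1-o(1)$, for all $l\le L$, $x\in\mathbb R^P$ and $i\ne j$,

$$\|\Xi_l\|^2\le2n_l,\qquad\Big|\frac1{n_l}\sum_{i\in V_l}|\xi_i\cdot x|-\Phi(x)\Big|\le C\beta^{1/4}\|x\|,\qquad|\xi_i\cdot\xi_j|\le J,\tag{B1}$$

where $J=\sqrt{6P\log N}$.

The first bound holds because $\|\Xi_l\|\le\sqrt{n_l}+C\sqrt P+u$ with probability at least $1-2e^{-cu^2}$ [20, Theorem 5.39]. For the second, take a $\beta^{1/4}$-net of the unit sphere with at most $(3\beta^{-1/4})^P$ points. At each point, a deviation of $\beta^{1/4}$ has probability at most $2e^{-c\sqrt\beta n_l}$, by sub-Gaussian concentration. Since $P\le\beta n_l$, a union bound applies, and the first bound extends the estimate from the net to the sphere. The third bound is Hoeffding's inequality. Note that the first also gives $\|\hat m_l(s)\|\le\sqrt2$.

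**Fields.** For $i\in V_l$, put

$$u_i=\frac1{k_l}\sum_jA_{ji}(\xi_i\cdot\xi_j)s_j,\qquad\hat x_l=\sum_{r=0}^LK(l-r)\hat m_r(s).$$

We claim that with probability $1-o(1)$, for all states $s$ and all $l\le L-R$,

$$\frac1{n_l}\sum_{i\in V_l}|u_i-\xi_i\cdot\hat x_l|\le C\sqrt\beta.\tag{B2}$$

Take $R=\lceil C\sqrt{\log N}\rceil$ with $C$ large, so that with probability $1-o(1)$ no edge spans more than $R$ layers. The skeleton edge and the omitted self-coupling each affect $u_i$ by at most $P/k_l\le\beta$. Choose $\rho=O(\sqrt{\log k_l})$, with $\rho\le R$, such that $\sum_{|x|>\rho}2^{|x|}K(x)\le1/k_l$. There are three further contributions.

*Distant layers.* The expected number of edges into $V_l$ from layers $r\le L$ with $|l-r|>\rho$ is at most $n_l$. There are at most $2n_l$ of them, except with probability $e^{-n_l/3}$. They contribute at most $2P/k_l\le2\beta$ to Eq. (B2). The corresponding part of $\hat x_l$ has norm $O(1/k_l)$.

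*Mean of the nearby layers.* Replacing each edge by its probability gives

$$\xi_i\cdot\sum_{|l-r|\le\rho}K(l-r)\frac{n_r}{n_l}\hat m_r.$$

Replacing $n_r/n_l$ by 1 costs at most $2\sum_xK(x)[(1-\beta)^{-|x|}-1]=O(\beta)$, by Eq. (B1).

*Fluctuation of the nearby layers.* Fix $r$, put $p=\lambda_lg(l-r-1)$, and condition on the patterns. For signs $\tau_i,s_j$, consider

$$\sum_{i\in V_l,\ j\in V_r,\ j\ne i}\tau_is_j(A_{ji}-p)\,\xi_i\cdot\xi_j,$$

where $A$ now counts only the random edges. The terms are independent and bounded by $J$. By Eq. (B1), their total variance is at most

$$v=2p\,n_ln_rP=2k_lK(l-r)n_rP.$$

Bernstein's inequality and a union bound over the $2^{n_l+n_r}$ choices of signs bound all these sums by

$$2\sqrt{v(n_l+n_r)}+2J(n_l+n_r),$$

except with probability $e^{-n_l-n_r}$. The maximum over $\tau$ is the sum over $i$ of the absolute fluctuations. Dividing by $n_lk_l$ and summing over $r$ gives at most

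$$4\sum_{|x|\le\rho}2^{|x|}\Big(\sqrt{\beta K(x)}+\frac J{k_l}\Big)=O(\sqrt\beta)+o(1),$$

because $J/k_l=O(k_l^{-1/4})$ and $2^\rho=k_l^{o(1)}$.

All failure probabilities can be summed over layers, as $n_l\ge(\log N)^2$. This proves Eq. (B2).

**Conclusion.** By Eq. (B1) and $\Phi(x)\ge\|x\|/\sqrt3$, we have $\hat m_l(s)\cdot x\le(1+\kappa)\Phi(x)$ for every $x$, with $\kappa=O(\beta^{1/4})$. Thus $\hat m_l(s)/(1+\kappa)\in\mathcal B$. If $s'$ is the updated state, then $s_i'u_i=|u_i|$. Using Eq. (B2) twice and then Eq. (B1),

$$\hat m_l(s')\cdot\hat x_l\ge\frac1{n_l}\sum_{i\in V_l}|\xi_i\cdot\hat x_l|-2C\sqrt\beta\ge\Phi(\hat x_l)-O(\beta^{1/4}).$$

Rescaling by $1+\kappa$ gives Eq. (4). ∎

## Appendix C: The Iterative Hebb Rule

Assume $P^3\log N=o(k)$. With probability $1-o(1)$, every neuron $i$ in layers up to $L-R$ has in-degree $d_i$ of order $k$.

Let $v^\mu=(\xi_i^\mu\xi_j^\mu)_j$, indexed by the in-neighbours of $i$, and let $\Gamma_{\mu\nu}=v^\mu\cdot v^\nu/d_i$. Hoeffding's inequality gives, uniformly in $i$,

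$$\gamma:=\max_\mu\sum_{\nu\ne\mu}|\Gamma_{\mu\nu}|=O\big(P\sqrt{\log N/k}\big).$$

The incoming weights have the form $d_i^{-1}\sum_\mu b_\mu v^\mu$. The rule adds $\tau=d_i/N$ to $b_\mu$ whenever $(\Gamma b)_\mu<1$. Such an update requires $b_\mu<1+\gamma\max b$. By induction, $\max b\le(1+\tau)/(1-\gamma)$ at all times.

If no update is ever skipped, the final weights are a positive multiple of the Hebbian ones. Otherwise, at the first skipped update all $b_\mu$ are within $\tau$ of each other, and $(1+\gamma)\max b\ge1$. From then on $\min b\ge1/(1+\gamma)-\tau$. So in this case $|b_\mu-1|=O(\gamma+\tau)$ for all $\mu$ at the end of training.

Multiply the weights by $d_i$, which does not alter Eq. (2). Since $\|\Gamma\|\le1+\gamma$, the field in any state differs from the Hebbian field by $O(d_i\sqrt P(\gamma+\tau))=o(k)$. Equation (B2), and hence Lemma 2, remains valid. ∎

## Appendix D: Trophic Levels and Incoherence

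We prove Theorem 3. Let $\ell_i$ be the layer of neuron $i$, and put $\chi=1/(1+\sigma^2)$. For an edge $j\to i$, write $\nabla f=f_i-f_j$ and $\omega=1-\chi\nabla\ell$. Norms and inner products are sums over the edge set $\mathcal E$.

Write the trophic levels as $h=\chi\ell+f$. The minimisation in Eq. (1) gives

$$\|\nabla f\|^2=\langle\omega,\nabla f\rangle,\qquad F|\mathcal E|=\|\omega\|^2-\|\nabla f\|^2.\tag{D1}$$

The choice of $\chi$ gives

$$\sum_xK(x)(1-\chi x)^2=1-\chi,\qquad\sum_xxK(x)(1-\chi x)=0.\tag{D2}$$

Let the *bulk* be layers $0,\dots,L$ from Lemma 1, or the layers of maximal size in a funnel. In the bulk, $\lambda_l$ is constant and $n_{l+1}/n_l=1+o(1)$ uniformly.

The edges at a neuron outside the bulk contribute $O(k)$ in expectation to $|\mathcal E|$ and to $\|\omega\|^2$. By the first part of Lemma 1, the implied constant is bounded in probability independently of $\varepsilon$. These edges, together with the skeleton, therefore contribute $(O(\varepsilon)+o(1))kN$. Independence of the remaining edges and Eq. (D2) give $|\mathcal E|\sim kN$ and $\|\omega\|^2/|\mathcal E|\to1-\chi$. It remains to show that $\|\nabla f\|^2=o(kN)$.

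Let $\bar f_l$ be the mean of $f$ on $V_l$, and put $f_i^\circ=f_i-\bar f_{\ell_i}$. We use the matrix Chernoff bound [21, Theorem 1.1]. It states that a sum of independent positive semidefinite $n\times n$ matrices, each of norm at most $u$ and with total expectation the identity, is at least half the identity except with probability $ne^{-1/(8u)}$.

Apply this to the Laplacian of the random edges from $V_{l-1}$ to $V_l$, normalised by its expectation on the complement of the constants. Here $u=O(1/k_l)$, so with probability $1-o(1)$ each such Laplacian dominates half its expectation. Summing over the bulk,

$$\sum_lk_l\sum_{i\in V_l}(f_i^\circ)^2+\sum_lk_ln_l(\bar f_l-\bar f_{l-1})^2\le C\|\nabla f\|^2.\tag{D3}$$

Now consider only the random edges inside the bulk. Let $X_i$ be the sum of $\omega$ over edges entering $i$, minus the sum over edges leaving it. Let $Y_l$ be the sum of $\omega$ over edges crossing upwards between layers $l-1$ and $l$, minus the sum over those crossing downwards. As $\mathbb EX_i$ is constant on each layer, these edges contribute

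$$\sum_if_i^\circ(X_i-\mathbb EX_i)+\sum_l(\bar f_l-\bar f_{l-1})Y_l\tag{D4}$$

to $\langle\omega,\nabla f\rangle$.

Independence gives $\operatorname{Var}X_i\le Ck_{\ell_i}$ and $\operatorname{Var}Y_l\le Ck_ln_l$. An edge of displacement $x$ has $|x|$ positions in which it crosses a given cut. So the second identity in Eq. (D2) gives $\mathbb EY_l=o(k_ln_l)$, except within $R$ layers of the ends of the bulk. There $\mathbb EY_l=O(k_ln_l)$, and those layers contain $o(N)$ neurons. Consequently, in probability,

$$\sum_i\frac{(X_i-\mathbb EX_i)^2}{k_{\ell_i}}+\sum_l\frac{Y_l^2}{k_ln_l}=o(kN).$$

By Cauchy–Schwarz and Eq. (D3), the expression (D4) is $o(\sqrt{kN})\|\nabla f\|$. The other edges contribute at most $(O(\sqrt\varepsilon)+o(1))\sqrt{kN}\,\|\nabla f\|$. Since $\varepsilon$ is arbitrary, Eq. (D1) gives $\|\nabla f\|^2=o(kN)$. Hence $F\to1-\chi=\sigma^2/(1+\sigma^2)$.

Finally, in a preferential preying network, $\sum_{l\le L}(k_ln_l)^{-1}=O(1/k)$. Equation (D3) and Cauchy–Schwarz then give

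$$|f_i-\bar f_0|\le C\|\nabla f\|/\sqrt k=o(\sqrt N)$$

uniformly in the bulk. A bulk neuron whose trophic level does not exceed that of some neuron in the first $D$ layers must therefore have $\ell_i=o(\sqrt N)$. There are $o(N)$ such neurons, and at most $\varepsilon N$ neurons lie outside the bulk. Taking $\varepsilon<\phi/2$ and then letting $\varepsilon\to0$ completes the proof. ∎

## References

[1] N. Rodgers, P. Tiňo and S. Johnson, Network hierarchy and pattern recovery in directed sparse Hopfield networks, arXiv:2202.00350 (2022).

[2] N. Rodgers, P. Tiňo and S. Johnson, Influence and influenceability: global directionality in directed complex networks, arXiv:2210.12081.

[3] J. Komlós and R. Paturi, Effect of connectivity in an associative memory model, J. Comput. Syst. Sci. 47, 350 (1993).

[4] M. Löwe and F. Vermet, Capacity of an associative memory model on random graph architectures, arXiv:1303.4542.

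[5] B. Derrida, E. Gardner and A. Zippelius, An exactly solvable asymmetric neural network model, Europhys. Lett. 4, 167 (1987).

[6] E. Domany, W. Kinzel and R. Meir, Layered neural networks, J. Phys. A 22, 2081 (1989).

[7] A. C. C. Coolen and L. Viana, Feed-forward chains of recurrent attractor neural networks near saturation, J. Phys. A 29, 7855 (1996).

[8] E. Berger, Dynamic monopolies of constant size, J. Combin. Theory B 83, 191 (2001).

[9] A. Karbasi, A. H. Salavati and A. Shokrollahi, Coupled neural associative memories, arXiv:1301.1555.

[10] F. Caltagirone, S. Franz, R. Morris and L. Zdeborová, Dynamics and termination cost of spatially coupled mean-field models, arXiv:1310.2121.

[11] A. Alamia, L. Dalliès, G. Faye and R. VanRullen, Wave propagation phenomena in nonlinear hierarchical neural networks with predictive coding feedback dynamics, arXiv:2505.09199.

[12] E. Goles and J. Olivos, Periodic behaviour of generalized threshold functions, Discrete Math. 30, 187 (1980).

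[13] E. Risler, Global convergence toward traveling fronts in nonlinear parabolic systems with a gradient structure, Ann. Inst. H. Poincaré C 25, 381 (2008).

[14] A. Yedla, Y.-Y. Jian, P. S. Nguyen and H. D. Pfister, A simple proof of Maxwell saturation for coupled scalar recursions, IEEE Trans. Inf. Theory 60, 6943 (2014).

[15] R. S. MacKay, S. Johnson and B. Sansom, How directed is a directed network?, R. Soc. Open Sci. 7, 201138 (2020).

[16] S. Diederich and M. Opper, Learning of correlated patterns in spin-glass networks by local learning rules, Phys. Rev. Lett. 58, 949 (1987).

[17] J. Klaise and S. Johnson, From neurons to epidemics: how trophic coherence affects spreading processes, arXiv:1603.00670.

[18] J. Pitman, The SDE solved by local times of a Brownian excursion or bridge derived from the height profile of a random tree or forest, Ann. Probab. 27, 261 (1999).

[19] M. Dwass, The total progeny in a branching process and a related random walk, J. Appl. Probab. 6, 682 (1969).

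[20] R. Vershynin, Introduction to the non-asymptotic analysis of random matrices, arXiv:1011.3027.

[21] J. A. Tropp, User-friendly tail bounds for sums of random matrices, Found. Comput. Math. 12, 389 (2012).
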